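\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title{Identifying Tree-Child Networks under the General Markov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic network can be inferred consistently from DNA only if it is determined by the distribution of site patterns that it generates. For trees this is true under the general Markov model, in which every edge carries an arbitrary transition matrix. For networks, the known results require a group-based model and level at most two, and they do not recover the direction of a triangle. We prove that under the four-state general Markov model, binary tree-child networks of every level, triangles included, are generically identifiable. Given an outgroup, the distribution determines the network among all binary networks with at most as many reticulations, whether tree-child or not. It also determines the numerical parameters, up to the ambiguities inherent in the model. Without a known outgroup, it determines the semi-directed network within the tree-child class.
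\end{abstract}

\section{Introduction}

Statistical phylogenetics treats each site of a DNA alignment as the outcome of a Markov process running along a tree. The \emph{general Markov model} puts no constraint on the transition matrices of this process, so that substitution patterns and base composition may differ between lineages. Even so, the distribution of site patterns determines the unrooted tree~\cite{steel}, and by a theorem of Chang it also determines the transition matrices~\cite{chang}. Hybridization and lateral gene transfer cannot be drawn on a tree, and call for a \emph{phylogenetic network}. In the \emph{displayed tree model}, each site picks one parent at every reticulation and evolves on the resulting tree.

The first question to ask about such a model is whether it is \emph{identifiable}, that is, whether the distribution determines the network. Some restriction on the network is needed, since parallel routes and the order of stacked reticulations leave no trace in the data~\cite{pardi,sullivant}. A standard choice is the class of \emph{tree-child} networks~\cite{cardona}, in which every ancestor has a child that is not a reticulation. This class contains all level-1 networks, as well as networks of arbitrarily high level. A second obstacle is the \emph{triangle}, a cycle of length three, which records gene flow between sister lineages. Under the Jukes--Cantor model the direction of a triangle is not even generically identifiable~\cite{currie}.

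Here we extend Chang's theorem, for generic parameters, to all binary tree-child networks. A generic distribution from such a network is produced by no other binary network with the same outgroup and at most as many reticulations, and it determines the numerical parameters as far as the model allows (Theorem~\ref{thm:main}). If the outgroup is unknown, the semi-directed network is still identifiable (Theorem~\ref{thm:semi}). Triangles need not be excluded: under the general Markov model their direction is detected by the vanishing of a cubic in three matrices. We also find the dimension of the model (Theorem~\ref{thm:param}).

Our strategy comes from Murakami, van Iersel, Janssen, Jones and Moulton~\cite{murakami}, who reconstruct a tree-child network from the subnetworks obtained by deleting a reticulation edge. They pick a reticulated cherry, recognize the subnetworks in which it has been cut or isolated, restore the missing edge, and reduce the cherry. In our setting no subnetwork is given. The distribution is, however, a mixture of distributions from the cut and the isolated subnetwork (see also \cite[Lemma~2.5]{brits}). We show that this mixture can be undone. Each summand is described by three commuting matrices, as in the treatment of trees by Chang~\cite{chang} and by Allman and Rhodes~\cite{allmanrhodes}, so the algebraic task is to split a sum of two commuting triples.

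The closest earlier results concern group-based models. Gross and Long~\cite{grosslong} treated networks with one cycle under the Jukes--Cantor model. Gross et al.~\cite{gross} proved generic identifiability of triangle-free level-1 networks with a fixed number of reticulations under the Jukes--Cantor and Kimura models. Brits et al.~\cite{brits} removed the genericity assumption at level 1, up to redirecting triangles. Englander et al.~\cite{englander} reached triangle-free, strongly tree-child level-2 networks under the Jukes--Cantor model. For the general Markov model, Casanellas and Fern\'andez-S\'anchez~\cite{casanellas} and Sullivant~\cite{sullivant} obtained rank conditions on flattenings, but we know of no identifiability theorem, even at level 1. Group-based parameters are not generic in the general Markov model, so those results neither imply ours nor follow from them. Tree-child networks have also been studied under a recombination--mutation process~\cite{francis} and, in the galled case, from gene trees~\cite{allman}.

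Section~\ref{sec:prelim} defines the model and the graph operations that we need. Section~\ref{sec:triples} contains the results on commuting triples. In Section~\ref{sec:pair} we analyse a cherry or reticulated cherry and identify the numerical parameters. Section~\ref{sec:ident} identifies the network, and Section~\ref{sec:root} dispenses with the outgroup. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries and Definitions}\label{sec:prelim}

Throughout, $X$ is a set of $n\ge2$ taxa, the states are $1,2,3,4$, and $\one$ is the all-ones column vector.

\begin{definition}
A \emph{graph on $X$} with \emph{outgroup} $\rho\in X$ is a directed acyclic graph without parallel edges such that
\begin{enumerate}
\item $\rho$ is the only node of indegree 0, and it has outdegree 1;
\item the nodes of outdegree 0 (the \emph{leaves}) are the elements of $X\setminus\{\rho\}$;
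\item all other nodes (the \emph{hidden} nodes) have outdegree 1 or 2.
\end{enumerate}
It is a (binary) \emph{network} if every leaf has indegree 1 and every hidden node is a \emph{tree node} (indegree 1, outdegree 2) or a \emph{reticulation} (indegree 2, outdegree 1). A network is \emph{tree-child} if each hidden node has a child of indegree 1.
\end{definition}

Putting the root at the outgroup is only a convention, since an unobserved root adjacent to $\rho$ gives the same distributions. Isomorphisms are required to fix $X$. A network $N$ with $r(N)$ reticulations has $r(N)+n-2$ tree nodes, as one sees by counting edges.

\emph{Stochastic parameters} on a network consist of a distribution $\pi$ at $\rho$, a $4\times4$ transition matrix $T_e$ on every edge $e$, and weights $\gamma,1-\gamma$ on the two edges $e,e'$ entering each reticulation, all with positive entries. The state of a reticulation whose parents have states $s,s'$ is drawn from $\gamma T_e(s,\cdot)+(1-\gamma)T_{e'}(s',\cdot)$. Following~\cite{sullivant}, we regard this as a graphical model, which makes sense on any graph.

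\begin{definition}
A \emph{parameter} $\theta$ of a graph $G$ on $X$ consists of a vector $\pi\in\CC^4$ with sum 1 and, for each node $c\ne\rho$, a complex \emph{table} of the form
\[
Q_c(s_{\mathrm{pa}(c)},s_c)=\sum_{p\in \mathrm{pa}(c)}A_{pc}(s_p,s_c),
\]
where $\mathrm{pa}(c)$ is the set of parents of $c$. We view $Q_c$ as a matrix with four columns and require its row sums to be 1. The parameters form an affine space $\Theta(G)$. Summing over the states of the hidden nodes gives a tensor $\varphi_G(\theta)$ with entries
\begin{equation}\label{eq:phi}
\varphi_G(\theta)(s_X)=\sum \pi(s_\rho)\prod_{c\ne\rho}Q_c(s_{\mathrm{pa}(c)},s_c).
\end{equation}
The Zariski closure of the image of $\varphi_G$ is the irreducible variety $V(G)$.
\end{definition}

The parameter is the table $Q_c$, not its summands. Each summand has constant row sums, and the tables at a node of indegree $k$ form an affine space of dimension $9k+3$. For a network $N$, the stochastic parameters give a Zariski dense subset of $\Theta(N)$, and \eqref{eq:phi} is the distribution of site patterns.

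A statement holds \emph{generically} if it holds outside a proper algebraic subset. For stochastic parameters, such a subset has measure zero. We use three standard facts about complex varieties.
\begin{enumerate}
\item[(G1)] A matrix with polynomial entries has its largest rank at a generic point.
\item[(G2)] A dominant morphism $V\to W$ of irreducible varieties has finite generic fibres if and only if $\dim V=\dim W$, and if and only if its differential is generically injective. In that case a generic fibre avoids any given proper closed subset of $V$.
\item[(G3)] Let $V\to W$ be a dominant morphism of irreducible varieties, and let $\Sigma\subseteq V$ be constructible and dense. Over a generic point of $W$, the fibre of $V$ is the closure of the fibre of $\Sigma$.
\end{enumerate}

If a hidden node $z$ has only one child $c$, then \emph{contracting} $z$ means deleting it and joining each of its parents to $c$, unless that edge is already present.

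\begin{lemma}\label{lem:ops}
Let $G$ be a graph on $X$.
\begin{enumerate}
\item[(a)] If a subgraph $H$ of $G$ is a graph on $X$, then $V(H)\subseteq V(G)$.
\item[(b)] Contracting a node does not change $V(G)$.
\item[(c)] If $y$ is a leaf and $G-y$ is a graph on $X\setminus\{y\}$, then summing over the state of $y$ maps $V(G)$ onto a dense subset of $V(G-y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $A_{pc}=0$ whenever $c$ is in $H$ and the edge $(p,c)$ is not. The nodes outside $H$ then sum out of \eqref{eq:phi}, because tables have row sums 1. The same reason gives (c). For (b), summing over $s_z$ replaces the summand $A_{zc}$ of $Q_c$ by $Q_zA_{zc}$, which yields a table of the contracted graph. Conversely, take a generic table of the contracted graph, and let $B$ be the sum of its summands that belong to parents of $z$. If $\gamma\ne0$ is the row sum of $B$, we may take $Q_z=B/\gamma$ and $A_{zc}=\gamma I$.
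\end{proof}

A graph is \emph{reduced} if all its hidden nodes have outdegree 2. Contracting nodes of $G$ for as long as possible gives a \emph{reduction} of $G$, which is the unweighted analogue of the canonical form of Pardi and Scornavacca~\cite{pardi}. The nodes that end up merged into a surviving node $c$ form its \emph{funnel} $F(c)$. By induction on the number of contractions, every edge of $G$ leaving a node of $F(c)$ ends in $F(c)\cup\{c\}$. The parents of $c$ in the reduction are the surviving nodes with an edge into $F(c)\cup\{c\}$. Each of them has exactly one such edge, because surviving nodes keep their outdegree.

A reduced graph $G$ with $t$ hidden nodes has $2t+1$ edges, so
\begin{equation}\label{eq:count}
\dim\Theta(G)=3+9(2t+1)+3(t+n-1)=21t+3n+9 .
\end{equation}

\begin{definition}
A \emph{skeleton} is a reduced graph in which all indegrees are at most 2 and every hidden node has a child of indegree 1. We write $r(G)$ for its number of nodes of indegree 2.
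\end{definition}

Contracting the reticulations of a tree-child network $N$ gives a skeleton $\bar N$ with $r(\bar N)=r(N)$, and $\bar N$ determines $N$.

To \emph{insert a node above} $c$, we add a node that takes over all edges entering $c$ and becomes the only parent of $c$. Let $M$ be a skeleton on $X\setminus\{y\}$, and let $c_1,\dots,c_k\neq\rho$ be nodes of $M$, not necessarily distinct. The graph $M[c_1,\dots,c_k]$ is obtained by inserting a node $w_i$ above $c_i$, for $i=1,\dots,k$ in turn, and adding the leaf $y$ with parents $w_1,\dots,w_k$. For $k\le2$ this is a skeleton, and its value of $r$ is $r(M)+k-1$. The next lemma restates an observation of Bordewich and Semple~\cite{bordewich}.

\begin{lemma}\label{lem:cherry}
Every skeleton on at least three taxa equals $M[x]$ or $M[x,c]$ for a skeleton $M$, a leaf $x$ of $M$, and a node $c$ of $M$.
\end{lemma}
\begin{proof}
A lowest hidden node $w$ has two leaves $x,y$ as children, and we may assume that $x$ has indegree 1. If $y$ has a second parent $w'$, then the other child of $w'$ has indegree 1. Delete $y$, and contract $w$ and, if present, $w'$. No edges are merged, and the result is the required skeleton $M$.
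\end{proof}

In $M[x]$ the pair $\{x,y\}$ is a \emph{cherry}, and in $M[x,c]$ it is a \emph{reticulated cherry}. Deleting one of the two edges entering $y$ in $M[x,c]$ gives, after a contraction, $M[x]$ or $M[c]$. These are the isolated and the cut subnetwork used in~\cite{murakami}.

\section{Commuting Triples}\label{sec:triples}

Let $\g$ be the space of complex $4\times4$ matrices, and let $S\subset\g^3$ be the three-dimensional space of triples of scalar matrices. Let $Z\subset\g^3$ be the closure of the set of triples
\[
(T^{-1}\Delta_1T,\;T^{-1}\Delta_2T,\;T^{-1}\Delta_3T),\qquad \Delta_j\text{ diagonal},\quad T\one=\one .
\]
The condition $T\one=\one$ merely normalizes the left eigenvectors and does not affect the closure. A generic element of $Z$ determines $T$ up to the order of its rows. The variety $Z$ is an irreducible cone with $Z+S=Z$. It contains every triple of polynomials in a single matrix, and so it spans $\g^3$.

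For $K,W\in\g^3$ define $\langle K,W\rangle=\sum_j\tr(K_jW_j)$ and
\[
K\times W=\bigl([K_2,W_3]-[K_3,W_2],\ [K_3,W_1]-[K_1,W_3],\ [K_1,W_2]-[K_2,W_1]\bigr).
\]
The form $\langle K\times W,W'\rangle$ is symmetric in its three arguments. Hence the map $\mu_K\colon W\mapsto K\times W$ is self-adjoint, and $\im\mu_K=(\ker\mu_K)^\perp$. For $D\in Z$ we have $D\times D=0$, so the tangent space of $Z$ at $D$ lies in $\ker\mu_D$. Finally, put
\[
\tau(K)=\tr(K_1[K_2,K_3])=\tfrac16\langle K\times K,K\rangle .
\]
The use of commutators to test tensors goes back to Strassen~\cite{strassen}.

\begin{lemma}\label{lem:cubic}
The cubic $\tau$ vanishes on $Z+Z$, but not on $Z+Z+Z$.
\end{lemma}
\begin{proof}
Every term in the expansion of $\tau(D+D')$ contains $D\times D$ or $D'\times D'$. On the other hand $Z+Z+Z=\g^3$, since $(K_1,0,0)$, $(0,K_2,0)$ and $(0,0,K_3)$ lie in $Z$.
\end{proof}

\begin{lemma}\label{lem:diag}
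For generic $D\in Z$, every triple $W$ of diagonal matrices with $D\times W=0$ lies in $S$.
\end{lemma}
\begin{proof}
Write $D_{ab}\in\CC^3$ for the vector of $(a,b)$-entries of $D$. Then $(D\times W)_{ab}$ is the ordinary cross product of $D_{ab}$ and $W_{bb}-W_{aa}$. If $D_{ab}$ and $D_{ba}$ are linearly independent, it follows that $W_{aa}=W_{bb}$. They are independent for $D=(\Pi,\Pi^2,0)$, where $\Pi$ is the matrix of a 3-cycle sending $a$ to $b$. Hence they are independent for generic $D$ and all $a\ne b$.
\end{proof}

The next lemma is what makes triangles identifiable. Its proof uses the matrices
\[
J=E_{12}+E_{23}+E_{34},\qquad R=E_{21}+E_{32}+2E_{43},
\]
where $E_{ab}$ is a matrix unit. Their centralizers are the polynomial algebras $\CC[J]$ and $\CC[R]$.

\begin{lemma}\label{lem:unique}
Let $(D,D')\in Z\times Z$ be generic. If $D+D'=\tilde D+\tilde D'$ with $\tilde D,\tilde D'\in Z$, then $\{\tilde D,\tilde D'\}=\{D+\sigma,D'-\sigma\}$ for some $\sigma\in S$.
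\end{lemma}
\begin{proof}
The kernel of $\mu_{D+D'}$ contains $S$, $D-D'$ and $\tilde D-\tilde D'$. Suppose that $D\times D'\ne0$ and that this kernel has dimension at most 4. Then $D-D'\notin S$, and so $\tilde D-\tilde D'=t(D-D')+2\sigma$ for some $t\in\CC$ and $\sigma\in S$. Thus $\tilde D=\frac{1+t}2D+\frac{1-t}2D'+\sigma$, and
\[
0=\tilde D\times\tilde D=\tfrac12(1-t^2)\,D\times D'.
\]
Hence $t=\pm1$, as required.

By (G1), it remains to find one pair with these two properties. Let
\[
D=(J,\ J^3+J^2,\ 0),\qquad D'=(0,\ R^2,\ R).
\]
We will show that $(D,tD')$ works for large $t$. Clearly $D\times D'\neq0$, as $[J,R]\ne0$. Define self-adjoint maps on $\g$ by
\[
\alpha(Y)=J^2Y+JYJ+YJ^2+JY+YJ,\qquad \beta(Y)=RY+YR .
\]
They satisfy $[J^3+J^2,Y]=[J,\alpha(Y)]=\alpha([J,Y])$ and $[R^2,Y]=[R,\beta(Y)]$. It follows that
\begin{align*}
\ker\mu_D&=\{W: W_3\in\CC[J],\ W_2-\alpha(W_1)\in\CC[J]\},\\
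\ker\mu_{D'}&=\{W: W_1\in\CC[R],\ W_2-\beta(W_3)\in\CC[R]\}.
\end{align*}
Both kernels have dimension 24. Let $\mathcal C=\im\mu_D\cap\im\mu_{D'}$.

\medskip\noindent\underline{Claim 1:} $\dim\mathcal C=3$, and $\ker\mu_D\cap\ker\mu_{D'}=S$.

\smallskip\noindent
Taking orthogonal complements, $\mathcal C$ consists of the triples $\hat Y=(-\alpha(Y),Y,-\beta(Y))$ for which $Y$ is orthogonal to $\CC[J]$, $\CC[R]$, $\beta(\CC[J])$ and $\alpha(\CC[R])$. Since $\beta(I)\in\CC[R]$ and $\alpha(I)\in\CC[J]$, this amounts to thirteen equations. With $d=Y_{11}+2Y_{22}+3Y_{33}+2Y_{44}$, they are
\begin{align*}
I,J,J^2,J^3:\quad&\tr Y=Y_{21}+Y_{32}+Y_{43}=Y_{31}+Y_{42}=Y_{41}=0,\\
R,R^2,R^3:\quad&Y_{12}+Y_{23}+2Y_{34}=Y_{13}+2Y_{24}=Y_{14}=0,\\
\beta(J),\beta(J^2),\beta(J^3):\quad&d=Y_{21}+3Y_{32}+Y_{43}=2Y_{31}+Y_{42}=0,\\
\alpha(R):\quad&d+2Y_{21}+4Y_{32}+3Y_{43}=0,\\
\alpha(R^2):\quad&d+Y_{22}+Y_{12}+3Y_{23}+2Y_{34}=0,\\
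\alpha(R^3):\quad&Y_{12}+Y_{23}+Y_{34}+Y_{13}+Y_{24}=0 .
\end{align*}
The entries below the diagonal vanish, and the general solution is
\[
Y=\begin{pmatrix}e&-2a-b&2a&0\\0&-2b&b&-a\\0&0&e&a\\0&0&0&2b-2e\end{pmatrix},\qquad a,b,e\in\CC .
\]
So $\dim\mathcal C=3$. The sum of the two images therefore has dimension $24+24-3=45$. The common kernel is its orthogonal complement, so it has dimension 3 and equals $S$. \hfill$\blacksquare$

\medskip
The formula $q(\mu_Dv,\mu_Dv')=\langle v,\mu_Dv'\rangle$ defines a symmetric bilinear form on $\im\mu_D$. Define $q'$ on $\im\mu_{D'}$ in the same way, and restrict both forms to $\mathcal C$.

\medskip\noindent\underline{Claim 2:} The form $q$ has rank 2 on $\mathcal C$.

\smallskip\noindent
For $Y$ as above we have $Y=[J,A]$, where
\[
A=\begin{pmatrix}0&0&0&0\\e&-2a-b&2a&0\\0&e-2b&-2a&a\\0&0&2e-2b&-a\end{pmatrix},
\quad\text{and}\quad
\beta(Y)=\begin{pmatrix}-2a-b&2a&0&0\\e-2b&-2a&0&0\\0&e-2b&2a+b&-a\\0&0&4b-2e&2a\end{pmatrix}.
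\]
As $\beta(Y)\perp\CC[J]$, there is a matrix $B$ with $[J,B]=-\beta(Y)$. Then $\mu_D(0,B,-A)=\hat Y$, and
\[
q(\hat Y,\hat Y)=\tr(B[J,A])+\tr(A\beta(Y))=2\tr(A\beta(Y))=4a(b-a).
\]
This quadratic form has rank 2. \hfill$\blacksquare$

\medskip
By Claim 2, the form $q+q'/t$ has rank at least 2 on $\mathcal C$ for large $t$. Let $W\in\ker\mu_{D+tD'}$. Then $\mu_DW=\mu_{D'}(-tW)$ is an element $\hat Y$ of $\mathcal C$. For every $\hat Y'\in\mathcal C$ we get
\[
q(\hat Y,\hat Y')=\langle W,\hat Y'\rangle=-q'(\hat Y,\hat Y')/t .
\]
So $\hat Y$ lies in the null space of $q+q'/t$, which has dimension at most 1. By Claim 1, the map $W\mapsto\hat Y$ has kernel $S$. Hence $\dim\ker\mu_{D+tD'}\le4$.
\end{proof}

\section{Leaf Pair Analysis}\label{sec:pair}

In this section $M$ is a skeleton on $X\setminus\{y\}$, and all nodes called $c$ or $c_i$ are different from $\rho$. We describe the tensors of $M[x]$ and $M[x,c]$ in terms of those of $M$, and then recover the parameters by induction.

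\subsection{Slices}

For a tensor $P$ on $X$, let $P_j$ be the \emph{slice} in which $y$ has state $j$, and let $P_+=P_1+\dots+P_4$ be the marginal. For $\theta\in\Theta(M)$ and $K\in\g$, let $\Lambda_c(K)=\Lambda^\theta_c(K)$ be the tensor obtained from \eqref{eq:phi} by replacing $Q_c$ with $Q_cK$. The map $\Lambda_c$ is linear, and $\Lambda_c(I)=\varphi_M(\theta)$. We denote its image by $L_c(\theta)$, and we apply it to triples componentwise. If $x$ is a leaf, then $\Lambda_x(K)$ results from letting $K$ act on the $x$-index of $\varphi_M(\theta)$. Thus $\Lambda_x$ depends only on $\varphi_M(\theta)$.

Consider a parameter $\eta$ of $M[c_1,\dots,c_k]$. Deleting $y$ and contracting the nodes $w_i$ gives a parameter $\theta$ of $M$. Let $T_i$ be the product of the matrices on the path from $w_i$ to $c_i$, and call $\eta$ \emph{regular} if every $T_i$ is invertible. Write $Q_y=\sum_iA_i(s_{w_i},s_y)$.

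\begin{lemma}\label{lem:slices}
If $\eta$ is regular and $P$ is its tensor, then
\begin{equation}\label{eq:slices}
P_+=\varphi_M(\theta),\qquad (P_1,P_2,P_3)=\sum_{i=1}^k\Lambda^\theta_{c_i}(D^{i}),
\end{equation}
where $D^i_j=T_i^{-1}\diag(A_i(\cdot,j))\,T_i$. Moreover, $V(M[c_1,\dots,c_k])$ is the closure of the set of all tensors \eqref{eq:slices} with $\theta\in\Theta(M)$ and $D^1,\dots,D^k\in Z$.
\end{lemma}
\begin{proof}
In the slice $P_j$, the $i$th summand of $Q_y$ weights the state of $w_i$ by $A_i(\cdot,j)$. The table from the parents of $c_i$ in $M$ down to $w_i$ is $Q_{c_i}T_i^{-1}$, so this summand replaces $Q_{c_i}$ by $Q_{c_i}D^i_j$. Conversely, we may freely choose $\theta$, invertible matrices $T_i$ with row sums 1, and the first three columns of each $A_i$. These choices determine $\eta$.
\end{proof}

For $k=2$, the table $Q_y$ determines $(D^1,D^2)$ only up to adding $(\sigma,-\sigma)$ with $\sigma\in S$.

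A \emph{tree parameter} of $M$ is obtained by keeping one incoming edge at each node other than $\rho$, placing the identity matrix on the kept edges, and taking $\pi$ uniform. The kept edges form a spanning tree with the same leaves as $M$, since every hidden node has a child of indegree 1. At a tree parameter, $\Lambda_c(K)$ has the entry $K(s,s')/4$ at the pattern with $s'$ on the taxa below $c$ in this tree and $s$ on all other taxa. Its remaining entries are zero. By (G1), every $\Lambda_c$ is therefore injective for generic $\theta$.

\begin{lemma}\label{lem:split}
Let $x$ be a leaf of $M$, let $c\ne x$, and let $(\theta,D,D')\in\Theta(M)\times Z\times Z$ be generic. If
\[
\Lambda_x(D)+\Lambda_c(D')=\Lambda_x(\tilde D)+\Lambda_c(\tilde D')
\]
with $\tilde D,\tilde D'\in Z$, then $(\tilde D,\tilde D')=(D+\sigma,D'-\sigma)$ for some $\sigma\in S$.
\end{lemma}
\begin{proof}
Consider the linear system
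\[
\Lambda_x(W)=\Lambda_c(W'),\qquad D\times W=0
\]
in the unknowns $W,W'\in\g^3$. Choose a tree parameter that keeps both edges leaving $c$, if $c$ is hidden. This is possible because at most one child of $c$ has indegree 2. The set of taxa below $c$ then differs from $\{x\}$, so the first equation says that $W=W'$ is a triple of diagonal matrices. By Lemma~\ref{lem:diag}, the only solutions are $W=W'\in S$. By (G1), the same is true for generic $(\theta,D)$.

Fix a generic $\theta$, and let $\mathfrak m=\{K\in\g:\Lambda_x(K)\in L_c(\theta)\}$. We have just shown that the projection $Z/S\to\g^3/\mathfrak m^3$ has generically injective differential. By (G2), for generic $D$ there are only finitely many $W\in\mathfrak m^3$, modulo $S$, with $D+W\in Z$. The difference $\tilde D-D$ is one of them.

Let $W\notin S$ be one of these triples, and let $W'$ be the unique triple with $\Lambda_c(W')=\Lambda_x(W)$. Then $W'\notin S$. If $\tilde D=D+W$, then $\tilde D'=D'-W'$. So it suffices to show that $D'-W'\notin Z$ for generic $D'\in Z$. Otherwise $W'\times W'=2D'\times W'$ for all $D'\in Z$. As $Z$ is a cone that spans $\g^3$, we get $K\times W'=0$ for all $K\in\g^3$. This forces $W'\in S$, a contradiction.
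\end{proof}

\subsection{Relabellings and flips}

Two operations on parameters leave the tensor unchanged. The first is to \emph{relabel} the four states of a hidden node.

The second takes place in a \emph{triangle}, that is, at nodes $g,p,h$ with edges $(g,p)$, $(g,h)$ and $(p,h)$. We call $p$ the \emph{middle node}. Both $p$ and its other child $b$ have indegree 1. Suppose that $T=Q_p$ is invertible. To \emph{flip} the triangle, replace
\[
Q_g,\ Q_p,\ Q_b\qquad\text{by}\qquad Q_gT,\ T^{-1},\ TQ_b,
\]
and exchange $A_{gh}$ with $A_{ph}$. A flip is an involution. It preserves the tensor because, for each state $s$ of $h$, it preserves
\begin{equation}\label{eq:flip}
Q_g\bigl(\diag(A_{gh}(\cdot,s))\,T+T\diag(A_{ph}(\cdot,s))\bigr)Q_b .
\end{equation}
Two triangles can modify the same table only if the node $g$ of one is the node $b$ or $h$ of the other. They then act on opposite sides of that table, so flips commute. We call $\theta'$ \emph{equivalent} to $\theta$ if it arises by flipping some triangles and relabelling. A skeleton is \emph{identifiable} if the fibre of $\varphi$ through a generic $\theta$ is exactly the finite equivalence class of $\theta$.

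A \emph{variation} of $Q_c$ is a difference of two tables at $c$. Let $\mathcal T_c(\theta)$ be the image of these variations under the differential of $\varphi_M$. It contains
\[
U_c(\theta)=\{\Lambda_c(K):K\one=0\}.
\]
If $c$ has indegree 2 and $p$ is a parent of $c$, let $U_{pc}(\theta)\subseteq\mathcal T_c(\theta)$ be the image of the variations that depend only on $s_p$ and $s_c$.

Relabelling changes none of the spaces $L_c$, $U_c$, $U_{pc}$. By \eqref{eq:flip}, a flip turns $\Lambda_g(K)$ into $\Lambda_g(TKT^{-1})$ and preserves $\Lambda_c$ for $c\notin\{g,p\}$. Hence it preserves $L_c$ and $U_c$ unless $c$ is its middle node. It exchanges $U_{gh}$ with $U_{ph}$, and it preserves the other spaces attached to edges.

\begin{lemma}\label{lem:spaces}
Suppose that $M$ is identifiable. Let $\theta$ be generic, let $\theta'$ be equivalent to $\theta$, and put $L'=L_{c_1}(\theta')+L_{c_2}(\theta')$, where possibly $c_1=c_2$.
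\begin{enumerate}
\item[(a)] If $L_c(\theta)\subseteq L'$, then $c\in\{c_1,c_2\}$, and no triangle with middle node $c$ is flipped in $\theta'$.
\item[(b)] If $c$ has indegree 2 and $p$ is a parent of $c$, then $U_{pc}(\theta)\not\subseteq L'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (G2), the differential of $\varphi_M$ is injective at every parameter equivalent to $\theta$. At each of them, the spaces $\mathcal T_c$ are therefore linearly independent, and all $U_c$ and $U_{pc}$ have dimension 12. The space $U'=U_{c_1}(\theta')+U_{c_2}(\theta')$ has codimension at most 8 in $L'$. So a space cannot lie in $L'$ if it has dimension at least 9 modulo $U'$.

We begin with (b). Flips only permute the spaces $U_{pc}$, so we may assume that $\theta'=\theta$. Then $U_{pc}\cap U'\subseteq U_{pc}\cap U_c$. Let $p'$ be the other parent of $c$. The variation $Q_cK$ is independent of $s_{p'}$ only if $A_{p'c}K$ has equal rows. Generically, the differences of the rows of $A_{p'c}$ span all vectors with sum zero, so $K$ must have equal rows. Together with $K\one=0$, this leaves three dimensions. Hence $U_{pc}$ has dimension at least 9 modulo $U'$.

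For (a), suppose first that $c\notin\{c_1,c_2\}$. Flipping a triangle with middle node $c$ does not change $L'$, so we may assume that no such triangle is flipped. Then $L_c(\theta)=L_c(\theta')$ contains $U_c(\theta')$, which meets $U'$ trivially. Hence $L_c(\theta)\not\subseteq L'$.

Now suppose that $c=c_1$ is the middle node of a flipped triangle, with $g$ and $b$ as above. The other operations do not affect $L_c$, so we may assume that $\theta$ and $\theta'$ differ by this flip alone. Denote the tables of $\theta'$ by $Q'$, so that $Q_g=Q'_gQ'_c$ and $Q_b=Q'_cQ'_b$. A vector $u'\in U_c(\theta')$ comes from a variation $\delta$ of $Q'_c$. In the coordinates of $\theta$, it changes $Q_g$ by $Q'_g\delta$ and $Q_b$ by $\delta Q'_b$. So if $u'\ne0$, it has nonzero components in both $\mathcal T_g(\theta)$ and $\mathcal T_b(\theta)$.

Let $u\in U_c(\theta)\cap U'$, and write $u=u'+u_2$. Here $u_2=0$ if $c_2=c$, and otherwise $u_2\in U_{c_2}(\theta')=U_{c_2}(\theta)$. The vector $u_2$ can cancel at most one of the two components just found, so $u'=0$. Then $u=u_2$, which gives $u=0$. Thus $U_c(\theta)$ has dimension 12 modulo $U'$, and again $L_c(\theta)\not\subseteq L'$.
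\end{proof}

\subsection{Identifying the numerical parameters}

\begin{theorem}\label{thm:param}
Every skeleton $G$ on $n$ taxa is identifiable, and
\[
\dim V(G)=24n+21\,r(G)-33 .
\]
\end{theorem}
\begin{proof}
A skeleton has $r(G)+n-2$ hidden nodes, so the formula follows from identifiability and \eqref{eq:count}. We use induction on $n$. For $n=2$ the graph is a single edge, and $\pi(s)Q(s,s')$ generically determines $\pi$ and $Q$.

Let $n\ge3$. By Lemma~\ref{lem:cherry}, $G=M[x]$ or $G=M[x,c]$, and $M$ is identifiable. Let $\eta\in\Theta(G)$ be generic. It suffices to show that every regular $\tilde\eta$ with the same tensor $P$ is equivalent to $\eta$. Indeed, $\varphi_G$ then has finite generic fibres on the open set of regular parameters, and by (G2) a generic fibre contains no other parameters.

Let $\theta,D,D'$ and $\tilde\theta,\tilde D,\tilde D'$ be the data of $\eta$ and $\tilde\eta$ from Lemma~\ref{lem:slices}, where $D'$ and $\tilde D'$ are absent if $G=M[x]$. The marginals agree, so $\tilde\theta$ is equivalent to $\theta$.

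We first arrange that $\tilde\theta=\theta$. Suppose that $G=M[x,c]$. Given $\theta$, the slice $P_1$ is a generic element of $L_x(\theta)+L_c(\theta)$. It also lies in $L_x(\tilde\theta)+L_c(\tilde\theta)$, which is one of finitely many spaces determined by $\theta$. Hence that space contains $L_c(\theta)$. By Lemma~\ref{lem:spaces}(a), no triangle with middle node $c$ is flipped in $\tilde\theta$. The leaf $x$ is not a middle node either. So in both cases, every triangle flipped in $\tilde\theta$ is still present in $G$, possibly with an inserted node in the role of $h$ or $b$. The flips and relabellings that turn $\tilde\theta$ into $\theta$ can therefore be carried out on $\tilde\eta$, and we may assume that $\tilde\theta=\theta$.

We now compare the slices, in three cases.
\begin{itemize}
\item If $G=M[x]$, then $\tilde D=D$, since $\Lambda_x$ is injective.
\item If $G=M[x,c]$ with $c\ne x$, then $(\tilde D,\tilde D')=(D+\sigma,D'-\sigma)$ by Lemma~\ref{lem:split}.
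\item If $G=M[x,x]$, then $\tilde D+\tilde D'=D+D'$. The nodes $w_1,w_2,y$ form a triangle, and flipping it fixes $\theta$ and exchanges the two triples. By Lemma~\ref{lem:unique}, we may again assume that $(\tilde D,\tilde D')=(D+\sigma,D'-\sigma)$.
\end{itemize}
In each case the triples determine the matrices $T_i$ up to the order of their rows. After relabelling the nodes $w_i$, the parameters $\eta$ and $\tilde\eta$ have the same $\theta$, the same $T_i$ and the same table $Q_y$. Hence they are equal.
\end{proof}

\section{Identifiability of Tree-Child Networks}\label{sec:ident}

We now allow the graph to be unknown as well. The first step is to show that the variety of a reticulated cherry remembers its cut and isolated subnetworks. We repeatedly use the fact that a linear space covered by finitely many subspaces lies in one of them.

\begin{lemma}\label{lem:fibre}
Let $M$ be a skeleton. Let $H=M[c_1,c_2]$, or let $H=M[c_1]$ and put $c_2=c_1$. Let $\theta\in\Theta(M)$ be generic, and let $P\in V(H)$ satisfy $P_+=\varphi_M(\theta)$.
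\begin{enumerate}
\item[(a)] We have $P_1\in L_{c_1}(\theta')+L_{c_2}(\theta')$ for some $\theta'$ equivalent to $\theta$.
\item[(b)] If $c_1=c_2$ is a leaf $x$, then $(P_1,P_2,P_3)=\Lambda_x(K)$ with $\tau(K)=0$.
\item[(c)] We have $V(M[c])\subseteq V(H)$ if and only if $c\in\{c_1,c_2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:param} and Lemma~\ref{lem:cubic}, statements (a) and (b) hold for the tensors \eqref{eq:slices} with marginal $\varphi_M(\theta)$. Both are closed conditions on this fibre, so they extend to $V(H)$ by (G3).

In (c), sufficiency is Lemma~\ref{lem:ops}. For necessity, note that every element of $L_c(\theta)$ is the first slice of a tensor in $V(M[c])$ with marginal $\varphi_M(\theta)$. By (a), $L_c(\theta)\subseteq L_{c_1}(\theta')+L_{c_2}(\theta')$ for some $\theta'$. Now apply Lemma~\ref{lem:spaces}(a).
\end{proof}

A competing network could attach $y$ to $M$ in two further ways.
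\begin{itemize}
\item Let $(p,c)$ be an edge of $M$ such that $c$ has indegree 2. The graph $M^{pc}$ is obtained by subdividing this edge with a node $w$ and adding the edge $(w,y)$.
\item Let $c\ne\rho$ be any node of $M$. The graph $M^{c}$ is obtained by inserting a node $g$ above $c$, and adding a node $w$ and the edges $(g,w)$, $(w,c)$, $(w,y)$.
\end{itemize}
Thus $M^c$ and $M[c,c]$ differ only in the direction of a triangle.

\begin{lemma}\label{lem:forbidden}
Let $G=M[x]$ or $G=M[x,c']$, where $M$ is a skeleton and $x$ is a leaf of $M$. Then $V(G)$ contains none of the varieties $V(M^{pc})$ and $V(M^c)$.
\end{lemma}
\begin{proof}
Let $\theta\in\Theta(M)$ be generic.

Suppose that $V(M^{pc})\subseteq V(G)$. Write $Q_c=B(s_p,\cdot)+B'(s_{p'},\cdot)$, where $B$ is invertible. In $M^{pc}$, put an invertible matrix $T$ on the edge $(p,w)$, use the summand $T^{-1}B$ on the edge $(w,c)$, and let $a$ be the first column of $Q_y$. The marginal is $\varphi_M(\theta)$. With $K=T\diag(a)T^{-1}$, the first slice is obtained from \eqref{eq:phi} by replacing $Q_c$ with
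\[
(KB)(s_p,\cdot)+(K\one)(s_p)\,B'(s_{p'},\cdot).
\]
This expression is linear in $K$, and $K$ ranges over a dense subset of $\g$. Taking the closure and then restricting to $K\one=0$, we obtain every element of $U_{pc}(\theta)$ as a first slice. This contradicts Lemmas~\ref{lem:fibre}(a) and~\ref{lem:spaces}(b).

Suppose next that $V(M^c)\subseteq V(G)$. The graph $M^c$ is a skeleton with $r(M^c)=r(M)+1$. By the dimension formula, $G=M[x,c']$ and $V(M^c)=V(G)$. For a parameter of $M^c$, write $T=Q_w$ and $Q_c=A(s_g,\cdot)+B(s_w,\cdot)$, and let $a_j$ be the $j$th column of $Q_y$. Assume that $C=A+TB$ is invertible. The marginal then comes from the parameter of $M$ with table $Q_gC$ at $c$, and the slices are $\Lambda_c(K_j)$ with
\begin{equation}\label{eq:wrong}
K_j=C^{-1}\bigl(\diag(Ta_j)\,A+T\diag(a_j)\,B\bigr).
\end{equation}
By (G3), every first slice of $V(M^c)$ over $\varphi_M(\theta)$ lies in $L_c(\theta')$ for some equivalent $\theta'$. These slices include all of $L_x(\theta)+L_{c'}(\theta)$, so Lemma~\ref{lem:spaces}(a) gives $x=c'=c$. By Lemma~\ref{lem:fibre}(b), $\tau$ vanishes on all triples \eqref{eq:wrong}.

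To refute this, let the first two rows of $T$ be $(\frac12,\frac12,0,0)$ and $(0,0,\frac12,\frac12)$, and let the other two be arbitrary with sum 1. Take $B=(1,0,1,0)^{\top}(1,-1,0,0)$ and $A=I-TB$, so that $C=I$. Take
\[
a_1=(1,1,0,0)^\top,\qquad a_2=(2,-2,0,0)^\top,\qquad a_3=(0,0,2,-2)^\top .
\]
The matrices $K_j$ are block lower triangular with $2\times2$ blocks, and their lower right blocks are diagonal. Their upper left blocks are
\[
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}1&-1\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\1&-1\end{pmatrix}.
\]
Hence $\tau(K)=-1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:graph}
Let $G$ be a skeleton and let $G'$ be any reduced graph, both on $X$ and with the same outgroup. If $V(G')=V(G)$, then $G'$ is isomorphic to $G$.
\end{theorem}
\begin{proof}
We use induction on $n$. A lowest hidden node of a reduced graph has two leaves as children, so for $n=2$ both graphs are a single edge.

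Let $n\ge3$, and write $G=M[x]$ or $G=M[x,c']$, with new leaf $y$. In the first case put $c'=x$. Since $G'$ is reduced, $G'-y$ is a graph on $X\setminus\{y\}$, and $V(G'-y)=V(M)$ by Lemma~\ref{lem:ops}. By induction, we may identify a reduction of $G'-y$ with $M$. Every parent of $y$ has outdegree 1 in $G'-y$, and so lies in a funnel $F(c)$.

A \emph{route to $c$} is a path in $G'-y$ from a parent of $c$ in $M$ to $c$, with all interior nodes in $F(c)$. Every edge that ends in $F(c)\cup\{c\}$ lies on a route to $c$. Two routes to $c$ with the same start have the same first edge.

\medskip\noindent\underline{Claim 1:} If $w\in F(c)$ is a parent of $y$, then $w$ lies on every route to $c$.

\smallskip\noindent
Suppose not. We will delete all edges entering $y$ except $(w,y)$, together with part of $F(c)$, so that the remaining subgraph reduces to $M^{pc}$ or $M^c$. This contradicts Lemmas~\ref{lem:ops} and~\ref{lem:forbidden}.

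Call a pair of routes $(\Gamma,\Gamma')$ to $c$ \emph{separated} if $\Gamma$ passes through $w$ and $\Gamma'$ avoids the part of $\Gamma$ from its start up to and including $w$. Suppose that such a pair exists, and let $p$ be the start of $\Gamma$. The two routes start at the two different parents of $c$. Keep $\Gamma$, and keep $\Gamma'$ up to its first node on $\Gamma$, which is below $w$. The resulting subgraph reduces to $M^{pc}$.

So assume that there is no separated pair. Take a route $\Gamma$ through $w$ and a route $\Gamma'$ that avoids $w$. They share a node of $F(c)$ above $w$. Let $g$ be the last such node, and let $u$ be the next node of $\Gamma'$ that lies on $\Gamma$. Then $u$ is below $w$. Keep $\Gamma$ and the segment of $\Gamma'$ from $g$ to $u$. If $c$ has one parent in $M$, the resulting subgraph reduces to $M^c$.

Otherwise, follow a route from the second parent of $c$ to its first kept node $z$, and keep this path too. There are three possibilities.
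\begin{itemize}
\item The node $z$ lies on $\Gamma$ after $g$ and not after $w$. Then the kept route through $z$ and $w$ from the second parent, and the kept route through $g$ and the segment, form a separated pair.
\item The node $z$ lies on $\Gamma$ after $w$, or inside the segment. Then $\Gamma$ and the kept route from the second parent form a separated pair.
\item The node $z$ lies on $\Gamma$ at or above $g$. Then the subgraph reduces to $M^c$.
\end{itemize}
The first two are excluded by assumption, and the third is the required contradiction. \hfill$\blacksquare$

\medskip\noindent\underline{Claim 2:} $G'=M[c_1,\dots,c_k]$ for some nodes $c_1,\dots,c_k$ of $M$.

\smallskip\noindent
Suppose that some node of $F(c)$ is not a parent of $y$, and let $z$ be a lowest one. It has two children in $F(c)\cup\{c\}$, and by Claim 1 both lie on every route to $c$. So one child is above the other. A route that uses the edge from $z$ to the lower child then avoids the upper child, a contradiction.

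Hence every node of $F(c)$ is a parent of $y$ and lies on every route to $c$. It follows that a nonempty funnel $F(c)$ is a path leading to $c$, and that the edges from the parents of $c$ in $M$ all enter its first node. \hfill$\blacksquare$

\medskip
If $k=1$, the dimension formula gives $G=M[x]$, and Lemma~\ref{lem:fibre}(c) gives $c_1=x$.

Let $k\ge2$. For $i\ne j$ we have $V(M[c_i,c_j])\subseteq V(G)$ by Lemma~\ref{lem:ops}. By the dimension formula, $G=M[x,c']$ and the two varieties are equal. Applying Lemma~\ref{lem:fibre}(c) in both directions gives $\{c_i,c_j\}=\{x,c'\}$. This settles $k=2$. If $k\ge3$, it forces $c_1=c_2=c_3=x=c'$, and so $V(M[x,x,x])\subseteq V(M[x,x])$. By Lemmas~\ref{lem:slices} and~\ref{lem:fibre}(b), $\tau$ would then vanish on $Z+Z+Z$, contradicting Lemma~\ref{lem:cubic}.
\end{proof}

Stochastic parameters on a tree-child network $N$ induce tables on $\bar N$. At a reticulation with incoming edges $e,e'$ and outgoing edge $f$, the induced table has the summands $\gamma T_eT_f$ and $(1-\gamma)T_{e'}T_f$. All other tables are transition matrices of $N$. The distribution depends on the parameters only through $\pi$ and these tables, so nothing more can be recovered.

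\begin{theorem}\label{thm:main}
Let $N$ be a binary tree-child network on $X$, and let $P$ be its distribution under the general Markov model, for generic stochastic parameters. Let $N'$ be any binary network on $X$ with the same outgroup and with $r(N')\le r(N)$. If some stochastic parameters on $N'$ give the distribution $P$, then $N'$ is isomorphic to $N$. Moreover, the two choices of parameters induce the same $\pi$ and the same tables on $\bar N$, up to relabelling the states of hidden nodes.
\end{theorem}
\begin{proof}
There are finitely many candidates $N'$. By genericity, $P$ lies in $V(N')$ only if $V(N)\subseteq V(N')$. Assume this, and let $G'$ be a reduction of $N'$. Let $t$ and $t'$ be the numbers of hidden nodes of $\bar N$ and $G'$. By Theorem~\ref{thm:param} and \eqref{eq:count},
\[
21t+3n+9=\dim V(N)\le\dim V(N')\le21t'+3n+9 .
\]
The hidden nodes of $G'$ are tree nodes of $N'$, so $t'\le r(N')+n-2\le t$. Hence equality holds throughout. So $V(G')=V(\bar N)$, and $G'$ is isomorphic to $\bar N$ by Theorem~\ref{thm:graph}.

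Furthermore, all tree nodes of $N'$ survive in $G'$, so the funnels consist of reticulations. If $c$ has indegree $k$ in $G'$, counting the edges of $N'$ that end in $F(c)\cup\{c\}$ gives $2|F(c)|+1=|F(c)|+k$. Thus $F(c)$ is empty for $k=1$ and is a single reticulation for $k=2$. Therefore $N'$ is isomorphic to $N$.

By Theorem~\ref{thm:param}, the two induced parameters of $\bar N$ are equivalent. No triangle can be flipped, because the inverse of a positive $4\times4$ matrix has a negative entry.
\end{proof}

\section{Tree-Child Networks with an Unknown Outgroup}\label{sec:root}

A \emph{tree path} is a directed path whose nodes, apart from possibly the first, have indegree 1. A \emph{root taxon} of a skeleton is $\rho$ or a leaf reached from $\rho$ by a tree path. Reversing the tree path to a root taxon $z$ gives a skeleton with outgroup $z$. This \emph{rerooting} preserves the variety, since the Markov chain along the path can be factored from either end. It also preserves the \emph{semi-directed network}, in which only the reticulation edges keep their direction. Every strongly tree-child semi-directed network (one whose rootings are all tree-child) arises from a tree-child network in our sense, and so does every binary level-1 semi-directed network.

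Let $\hat V(G)$ be the closed cone over $V(G)$. We call $G$ \emph{invariant at} a taxon $z$ if $\hat V(G)$ is preserved by the action of $\mathrm{GL}_4$ on the $z$-index. The cone is then preserved by all matrices in $\g$, because it is closed.

\begin{lemma}\label{lem:root}
A skeleton $G$ is invariant at $z$ if and only if $z$ is a root taxon.
\end{lemma}
\begin{proof}
For sufficiency we may reroot so that $z=\rho$. Let $c$ be the child of $\rho$. The tensor is linear in the matrix $\diag(\pi)Q_c$, which is generic up to scale, and the action multiplies this matrix on the left.

We prove necessity by induction on $n$, the case $n=2$ being trivial. Write $G=M[x]$ or $G=M[x,c]$, with new leaf $y$. If $z\ne y$, then $M$ is invariant at $z$. So $z$ is a root taxon of $M$, and hence of $G$. If $G=M[x]$ and $z=y$, we exchange the roles of $x$ and $y$. It remains to show that $G=M[x,c]$ is not invariant at $y$. Suppose that it is.

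Apply at $y$ the matrix that keeps the first slice and erases the others, and take the marginal. This shows that first slices lie in $\hat V(M)$. Hence $L_x(\theta)$ and $L_c(\theta)$ lie in $\hat V(M)$ for all $\theta$.

Let $\ell$ be a leaf of $M$ reached from $c$ by a tree path, and let a generic $K\in\g$ act on the $\ell$-index of a generic tensor $\varphi_M(\theta)$. This replaces $Q_\ell$ by $Q_\ell K$. If $\ell\ne c$, write $Q_\ell K=\Delta Q'$ with $\Delta$ diagonal and $Q'\one=\one$, and absorb $\Delta$ as a right factor into the table of the parent of $\ell$. Repeating this up to $c$ shows that the new tensor lies in $L_c(\tilde\theta)$ for some $\tilde\theta$. So $M$ is invariant at $\ell$, and by induction $\ell$ is a root taxon. Therefore $c$ lies on a tree path from $\rho$, and by the same argument so does $x$.

The tree paths from $\rho$ in $G$ form a tree whose tips are the root taxa, and this tree contains both parents of $y$. Choose root taxa $a,b$ such that the path between them contains both parents. Reroot at $a$ and take the marginal on $\{a,b,y\}$. We obtain the variety of $M_0[b,b]$, where $M_0$ is the single edge $(a,b)$. Thus $M_0[b,b]$ is invariant at $y$.

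For this graph the slices are $4\times4$ matrices. By Lemmas~\ref{lem:cubic} and~\ref{lem:slices}, the equation
\[
\tau(P_+^{-1}P_1,\;P_+^{-1}P_2,\;P_+^{-1}P_3)=0
\]
holds on its cone wherever $P_+$ is invertible. The cone contains the tensor with $P_+=I$ and
\[
(P_1,P_2,P_3)=K=(J,\;J^2+R^2,\;R)\in Z+Z .
\]
By invariance, we may add $\varepsilon P_2$ to $P_4$. So $\tau$ vanishes on the triple with entries $(I+\varepsilon K_2)^{-1}K_j$, for all small $\varepsilon$. Its derivative at $\varepsilon=0$ is
\[
-\tr\bigl(K_2(K_1[K_2,K_3]+K_2[K_3,K_1]+K_3[K_1,K_2])\bigr)=-2\tr\bigl(K_2^2[K_3,K_1]\bigr).
\]
Here $K_2^2=\diag(1,2,1,2)$ and $[K_3,K_1]=\diag(-1,0,-1,2)$. The derivative is therefore $-4$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:semi}
Let $N$ and $N'$ be binary tree-child networks on $X$, with arbitrary outgroups and numbers of reticulations. Then $V(N)=V(N')$ if and only if $N'$ is isomorphic to a rerooting of $N$. Consequently, one can remove a proper algebraic subset from the stochastic parameters of each tree-child network on $X$ so that, among all remaining choices of network and parameters, the distribution determines the semi-directed network.
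\end{theorem}
\begin{proof}
Rerooting preserves the variety. Conversely, suppose that $V(N)=V(N')$. By Lemma~\ref{lem:root}, the outgroup of $N'$ is a root taxon of $\bar N$. Reroot $N$ there and apply Theorem~\ref{thm:graph}.

For the last statement, note that there are finitely many tree-child networks on $X$. Whenever $V(N)\not\subseteq V(N')$, remove the parameters of $N$ that map into $V(N')$. Two remaining choices with the same distribution then have the same variety.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

Under the general Markov model, a generic site-pattern distribution determines a binary tree-child network of any level, including the direction of its triangles, along with its tables. The proof follows the reduction of reticulated cherries in~\cite{murakami}, with the subnetworks replaced by the linear spaces $L_c$ that their slices fill.

The results have three limitations. First, they are generic, and we do not describe the exceptional parameters. Some exceptions are unavoidable, since they include the Jukes--Cantor triangles of~\cite{currie} that cannot be oriented. It is also open whether a generic distribution from $N$ can arise from special, non-degenerate stochastic parameters on a tree-child network with more reticulations.

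Second, we have treated four states only. With $\kappa$ states, a triangle on three taxa adds $(\kappa-1)(4\kappa-1)$ parameters to the marginal, while its slices have $(\kappa-1)\kappa^2$ free entries. So Theorem~\ref{thm:param} fails for $\kappa=2,3$. We expect all our theorems to hold for $\kappa\ge5$, which would cover amino acids and codons. The main missing step is Lemma~\ref{lem:unique} for larger matrices.

Third, the proofs work with the exact distribution and give no efficient estimator. The equation $\tau=0$ involves only three taxa, however, and it would be interesting to know whether it yields a usable test for the direction of gene flow between sister lineages.

\end{document}
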